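\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}_\beta}
\newcommand{\SI}{\sum_j\iint}

\title[Stability and breakdown for a subband model]{Unconditional stability and large-data breakdown for the Vlasov-Schr\"odinger-Poisson system}
\author{Claude}
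\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Jin constructed free energy minimizers for the Vlasov-Schr\"odinger-Poisson system. They showed that the electric field is stable, assuming that perturbed data launch global conservative solutions. We remove this assumption. Global weak solutions with specular reflection exist near every minimizer, however many subbands are occupied. All of them conserve the energy, and both their kinetic and their quantum parts stay close to the minimizer. The Fermi-Dirac entropy is allowed. We also show that the assumption is false for general data, since there are smooth data with no global solution of non-increasing energy. After a convex relaxation of the force, global conservative solutions exist for all data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model description}
Electrons in a thin semiconductor layer behave as particles along the layer and as waves across it. The model of Ben Abdallah and M\'ehats \cite{BM} describes them by one kinetic equation for each transversal energy level, or subband.

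Let $\omega\subset\R^2$ be a smooth bounded domain with outer normal $\mathsf n$. Let $\Omega=\omega\times(0,1)$, with points $(y,z)$, and $Q=\omega\times\R^2$, with points $(y,v)$. For real $q\in L^2(0,1)$, let $\lambda_j[q]$ and $\chi_j[q]$, $j\ge1$, be the Dirichlet eigenvalues and normalized eigenfunctions of $-\frac12\partial_z^2+q$, with $\chi_j'(0)>0$. For a function on $\Omega$, this notation is applied at each $y$. Given an external potential $V$, the distributions $\f=\{f_j\}_{j\geq1}$ obey
\begin{equation}\label{Vl}
\begin{cases}
\partial_tf_j+v\cdot\nabla_yf_j-\nabla_y\lambda_j[U+V]\cdot\nabla_vf_j=0&\text{in }Q,\\
f_j(t,y,v)=f_j(t,y,v-2(v\cdot\mathsf n)\mathsf n)&\text{for }y\in\partial\omega.
\end{cases}
\end{equation}
At each time, with $n_j=\int f_j\,dv$, the potential solves
\begin{equation}\label{SP}
-\Delta U=\sum_jn_j\,\chi_j[U+V]^2,\qquad U|_{\partial\omega\times(0,1)}=0,\qquad\partial_zU|_{z=0,1}=0.
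\end{equation}
We write $H^1_\omega$ for the functions in $H^1(\Omega)$ vanishing on $\partial\omega\times(0,1)$. We write $U_\rho\in H^1_\omega$ for the weak solution of $-\Delta U=\rho$ with these boundary conditions, tested against $H^1_\omega\cap L^\infty$.

Following \cite{HJ}, a pair $(\f,\bchi)$ is \emph{admissible} if $0\le f_j\le1$, the mass $\cM(\f)=\SI_Qf_j$ is finite, and the functions $\chi_j(y,\cdot)\in H^1_0(0,1)$ are orthonormal for each $y$. With $K(\f)=\SI\frac{|v|^2}2f_j$ and $\rho=\sum_jn_j|\chi_j|^2$, its energy and free energy are
\begin{gather*}
\cE(\f,\bchi)=K(\f)+\sum_j\int_\Omega n_j\Big(\frac12|\partial_z\chi_j|^2+V|\chi_j|^2\Big)+\frac12\|\nabla U_\rho\|_{L^2}^2,\\
\cF(\f,\bchi)=\cE(\f,\bchi)+T\cC(\f),\qquad\cC(\f)=\SI\beta(f_j).
\end{gather*}
Both are set to $+\infty$ if a term of $\cE$ is infinite or $U_\rho$ does not exist.

The main difficulty lies in \eqref{SP}. If $n_1\ge n_2\ge\cdots$, it comes from a strictly convex variational problem \cite{Nier,BM}, but the Vlasov flow does not preserve this ordering. Weak solutions with inflow boundary data were obtained in \cite{BM} when the subbands $j\ge2$ are small. Classical solutions were obtained in \cite{BMQ}, in a setting where \eqref{SP} is solved by convex minimization.

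For specular reflection, Hong and Jin \cite[Theorem 1.4]{HJ} minimized $\cF$ at fixed mass. They proved that the field $\nabla U$ is stable in $L^2$, \emph{provided} that the perturbed datum launches a unique global weak solution conserving $\cM$ and $\cF$ \cite[Theorem 1.7]{HJ}. We know of no later work that removes this condition.

\subsection{Statement of the main results}

\begin{assumption}\label{ass}
The potential $V\ge0$ is Lipschitz on $\overline\Omega$, and $T\ge0$. The function $\beta\in C([0,1])$ is strictly convex with $\beta(0)=0$, and
$$\psi(e):=\max_{0\le a\le1}\big(-ea-T\beta(a)\big)\quad\text{satisfies}\quad\int_0^\infty\psi(e)\sqrt e\,de<\infty.$$
\end{assumption}

Let $\Psi(e)$ be the maximizing $a$; thus $\Psi=\mathbf 1_{\{e\le0\}}$ if $T=0$. The assumption covers all $\beta\ge0$ considered in \cite{HJ}. It also covers the Fermi-Dirac entropy $a\log a+(1-a)\log(1-a)$, which is excluded there. The proofs in \cite[Section 6]{HJ} use $V\in C^1(\overline\Omega)$.

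Our phase space is
$$\cX=\{\f:0\le f_j\le1,\ \|\f\|_X<\infty\},\qquad\|\f\|_X=\SI(|v|^2+j^2)|f_j|.$$
For $\f\in\cX$, let $\Sigma(\f)\subset H^1_\omega$ be the set of weak solutions of \eqref{SP}. A pair $(\f,\bchi)$ is \emph{compatible} if $\f\in\cX$ and $\bchi=\bchi[U+V]$ for some $U\in\Sigma(\f)$. Every finite-energy state that solves \eqref{SP} is of this kind (Remark \ref{finite}).

\begin{theorem}[Minimization of the free energy]\label{T1}
For every $M>0$ there are $\mu\in\R$ and a compatible pair $(\f^*,\bchi^*)$ of mass $M$, with potential $U^*$, such that
$$f_j^*=\Psi(e_j),\qquad e_j:=\tfrac{|v|^2}2+\lambda_j^*-\mu,\qquad\lambda_j^*:=\lambda_j[U^*+V].$$
This pair minimizes $\cF$ among admissible pairs of mass $M$. Every minimizer satisfies $\sum_jf_j|\chi_j\rangle\langle\chi_j|=\sum_jf_j^*|\chi_j^*\rangle\langle\chi_j^*|$ a.e.\ in $Q$. If $T\beta\ge0$, then $f_j^*=0$ for $j\ge\sqrt{2\mu}/\pi$.
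\end{theorem}

We measure perturbations by the relative free energy
$$\cR(\f,\bchi)=\cF(\f,\bchi)-\mu\cM(\f)-c_*,\qquad c_*=\cF(\f^*,\bchi^*)-\mu M.$$
It is non-negative by Lemma \ref{ident}.

\begin{definition}[Weak solutions]\label{defsol}
Let $I\ni0$ be an interval. A map $\f:I\to\cX$ is \emph{transported by the forces} $E_j(t,y)$ if it is locally bounded in $\|\cdot\|_X$, each $f_j$ is weak-$*$ continuous in $L^\infty(Q)$, and the following two conditions hold. First,
\begin{equation}\label{weak}
\int_I\iint f_j\,(\partial_t\varphi+v\cdot\nabla_y\varphi+E_j\cdot\nabla_v\varphi)=0
\end{equation}
for all $\varphi\in C^1_c(I^\circ\times\overline\omega\times\R^2)$ satisfying the reflection condition in \eqref{Vl}. Second,
\begin{equation}\label{maj}
\iint(f_j(t)-s)_+\le\iint(f_j(0)-s)_+\qquad(t\in I,\ s\geq0).
\end{equation}
A \emph{weak solution} consists of such an $\f$ and a measurable map $t\mapsto U(t)\in\Sigma(\f(t))$, with $E_j=-\nabla_y\lambda_j[U(t)+V]$. We set $\bchi(t)=\bchi[U(t)+V]$.
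\end{definition}

If $V\in C^{1,1}(\overline\Omega)$, condition \eqref{maj} holds automatically and with equality (Lemma \ref{balance}). No energy inequality is part of the definition. Our main result is the following.

\begin{theorem}[Unconditional dynamical stability]\label{T2}
Let $M>0$. There are $\delta_0>0$ and a function $\varpi$, with $\varpi(\delta)\to\varpi(0)=0$ as $\delta\to0$, such that the following hold for every compatible pair with $\cR_0:=\cR(\f_0,\bchi_0)\le\delta_0$.
\begin{enumerate}[$(1)$]
\item (Existence) There is a weak solution on $\R$ with initial value $(\f_0,\bchi_0)$.
\item (Conservation) Every weak solution with this initial value conserves $\cE$ and the mass of each subband. Its free energy never exceeds the initial one, and is conserved if $T=0$ or $V\in C^{1,1}(\overline\Omega)$.
\item (Stability) Every such solution satisfies, at all times,
\begin{gather*}
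\tfrac12\|\nabla(U(t)-U^*)\|_{L^2}^2\le\cR_0,\\
\|\f(t)-\f^*\|_X+\sup_j\|\chi_j(t)-\chi_j^*\|_{L^\infty(\Omega)}\le\varpi(\cR_0).
\end{gather*}
\item (Rate) If $T=0$, or if $\beta\ge0$ is uniformly convex, then $\|\f(t)-\f^*\|_X\le C\sqrt{\cR_0}$.
\end{enumerate}
\end{theorem}

\begin{remark}
$(i)$ The smallness hypothesis of \cite[Theorem 1.7]{HJ} gives $\cR_0\le(1+|\mu|)\delta$, so Theorem \ref{T2} applies to the data considered there. Taking $\cR_0=0$ shows that the minimizer is a steady state.

$(ii)$ No subband is assumed small. As $M\to\infty$ we have $\mu\to\infty$, while $U^*=0$ on $\partial\omega\times(0,1)$. Hence the number of occupied subbands is unbounded.

$(iii)$ The exponent in (4) is optimal. The pair $(\f^*(y,v-\xi),\bchi^*)$ is compatible, has $\cR=M|\xi|^2/2$, and lies at $X$-distance at least $M|\xi|$ from $\f^*$.
\end{remark}

It is natural to ask whether parts (1) and (2) hold for all compatible data. They do not.

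\begin{theorem}[Breakdown for general data]\label{T3}
For every $\omega$ there is a smooth $V=V(z)\ge0$ for which the following hold.
\begin{enumerate}[$(1)$]
\item There is a compatible pair, with $f_{0,2}\in C_c^\infty(Q)$ and $f_{0,j}=0$ for $j\ne2$, that launches no weak solution on $[0,1]$ with non-increasing energy.
\item There is a compatible pair that launches no weak solution with $\cE(t)\le\cE(0)$ on any interval $[0,\tau]$, $\tau>0$.
\end{enumerate}
The same is true with $\cF$ in place of $\cE$.
\end{theorem}

A relaxed form of global existence does hold for all data. Set
$$\Phi(\f,U)=\sum_j\int_\omega n_j\lambda_j[U+V]\,dy-\frac12\|\nabla U\|_{L^2}^2,\qquad W(\f)=\max_{U\in H^1_\omega}\Phi(\f,U).$$
The critical points of $\Phi(\f,\cdot)$ are the solutions of \eqref{SP}. We call $\f$ a \emph{relaxed solution} if it is transported by
$$E_j(t)=-\int\nabla_y\lambda_j[U+V]\,d\nu_t(U),$$
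where $\nu_t$ is a measurable family of probability measures, concentrated for a.e.\ $t$ on the maximizers of $\Phi(\f(t),\cdot)$.

\begin{theorem}[Relaxed solutions for all data]\label{T4}
Every $\f_0\in\cX$ launches a relaxed solution on $\R$. Every relaxed solution conserves $K+W$ and the mass of each subband.
\end{theorem}

\begin{remark}
We do not prove uniqueness of weak solutions. It is not needed in Theorem \ref{T2}, which applies to all of them. We also leave open whether every $\f_0$ launches a global weak solution for a suitable choice of $\bchi_0$.
\end{remark}

\subsection{Idea of the proof}
The functional $\Phi$ is the one used in \cite{Nier,BM}. We exploit it in the other variable. It is affine in $\f$, so $W$ is convex even when $\Phi(\f,\cdot)$ is not concave. Thus $K+W$ is a Hamiltonian with convex potential energy. We construct its flow by time stepping, and an envelope argument gives exact conservation.

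The inequality $W(\f)\ge\Phi(\f,U^*)$ then keeps $\f(t)$ close to $\f^*$. Since $\f^*$ is ordered in $j$, equation \eqref{SP} has only one solution there. So the relaxed solution is a weak solution.

The stability estimate belongs to the energy-Casimir method. Lemma \ref{ident} is an exact form of the coercivity inequality \cite[Lemma 5.3]{HJ}; for the Schr\"odinger-Poisson system, compare \cite{MRW}.

For Theorem \ref{T3} we put the electrons in the upper level of a slightly tilted double well. A concentrated cloud can sit in the lower well, because its own repulsion raises that well. As the cloud spreads, this solution of \eqref{SP} disappears, and the remaining ones have higher energy.

\subsection{Organization of the paper}
Section \ref{S2} treats equation \eqref{SP}. Sections \ref{S3}, \ref{S4}, \ref{S5} and \ref{S6} prove Theorems \ref{T1}, \ref{T4}, \ref{T2} and \ref{T3}, respectively.

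\section{Basic inequalities for densities and potentials}\label{S2}

We write $n=\sum_jn_j$, $J_j=\int vf_j\,dv$, $w_j=|v|^2+j^2$ and $L^p_yL^q_z=L^p(\omega;L^q(0,1))$.

\begin{lemma}[Kinetic interpolation]\label{interp}
If $|g_j|\le1$, then
$$\Big\|\sum_j\int|g_j|\,dv\Big\|_{L^{5/3}}\le C\|\g\|_X^{3/5},\qquad\Big\|\sum_j\int|v||g_j|\,dv\Big\|_{L^{5/4}}\le C\|\g\|_X^{4/5}.$$
\end{lemma}

\begin{proof}
Let $k(y)=\sum_j\int w_j|g_j|\,dv$. Splitting at $w_j=L^2$ bounds the two sums by $\pi L^3+k/L^2$ and $\pi L^4+k/L$. Take $L=k^{1/5}$.
\end{proof}

The next facts are standard; see \cite[Chapter 2]{PT} and \cite[Lemma 2.4]{BM}.

\begin{lemma}[1D Schr\"odinger operators]\label{spec}
The eigenvalue $\lambda_j[q]$ is simple and differentiable in $q\in L^2(0,1)$, with gradient $\chi_j[q]^2$. If $\|q\|_{L^2},\|\tilde q\|_{L^2}\le R$, then, uniformly in $j$,
$$|\lambda_j[q]-\lambda_j[\tilde q]|+\|\chi_j[q]-\chi_j[\tilde q]\|_{L^\infty}\le C_R\|q-\tilde q\|_{L^1}.$$
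In particular, $|\lambda_j[q]-\pi^2j^2/2|+\|\chi_j[q]\|_{L^\infty}\le C_R$.
\end{lemma}

By the min-max principle, $\lambda_j$ is monotone and $1$-Lipschitz for the $L^\infty$ norm, and each sum $\lambda_1+\dots+\lambda_k$ is concave in $q$.

The embedding $H^1_\omega\subset L^p_yL^2_z$ is compact for all $p<\infty$. Since $\|U\|_{L^\infty_z}^2\le C\|U\|_{L^2_z}\|U\|_{H^1_z}$, the embedding $H^1_\omega\subset L^{5/2}_yL^\infty_z$ is compact too. We also have
\begin{equation}\label{lip}
\sum_j\int n_j\big|\lambda_j[U+V]-\lambda_j[\tilde U+V]\big|\le\|n\|_{L^{5/3}}\|U-\tilde U\|_{L^{5/2}_yL^\infty_z}.
\end{equation}

\begin{lemma}[Solutions of the Schr\"odinger-Poisson equation]\label{pot}\
\begin{enumerate}[$(1)$]
\item For $\f\in\cX$, the function $\Phi(\f,\cdot)$ attains its maximum, and its critical set is $\Sigma(\f)$. Each $U\in\Sigma(\f)$ is non-negative, and
$$\cE(\f,\bchi[U+V])=K(\f)+\Phi(\f,U).$$
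\item For each $R$ there is a closed ball $\cK_R$ of $H^1_\omega\cap W^{2,5/3}(\Omega)$ that contains $\Sigma(\f)$ whenever $\|\f\|_X\le R$. It is compact for the norm
$$\|U\|_*=\|U\|_{L^\infty}+\|\nabla U\|_{L^2}+\|\nabla U\|_{L^5_yL^1_z}.$$
\item Suppose that $\|\f^m\|_X\le R$, that $f_j^m\to f_j$ weakly-$*$, and that $U^m\in\Sigma(\f^m)$ converges to $U$ in $\cK_R$. Then $U\in\Sigma(\f)$.
\item The forces $F_j[U]:=\nabla_y\lambda_j[U+V]$ satisfy, for $U,\tilde U\in\cK_R$,
$$\big\|\sup_j|F_j[U]|\big\|_{L^5}\le C_R,\qquad\big\|\sup_j|F_j[U]-F_j[\tilde U]|\big\|_{L^5}\le C_R\|U-\tilde U\|_*.$$
If $V\in C^{1,1}(\overline\Omega)$, then also $\|F_j[U]\|_{W^{1,5/3}}\le C_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{lip}, the first term of $\Phi$ is weakly continuous and grows at most linearly. So a maximizer exists. By dominated convergence, the derivative of $\Phi$ in a direction $\phi$ is $\int\rho\phi-\int\nabla U\cdot\nabla\phi$, where $\rho$ is the right side of \eqref{SP}. Positivity follows from the maximum principle. The energy formula follows from $\int\rho U=\|\nabla U\|_{L^2}^2$.

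(2) The coefficients $U_k=\int_0^1U\cos(\pi kz)\,dz\in H^1_0(\omega)$ solve $(-\Delta_y+\pi^2k^2)U_k=\rho_k$, with $|\rho_k|\le n$. For $k\ge1$, the Dirichlet Green function is dominated by that of the plane, whose $L^{5/2}$ norm is $Ck^{-4/5}$. For $k=0$ we use $W^{2,5/3}(\omega)\subset L^\infty$. Summing the squares gives
\begin{equation}\label{apriori}
\|U\|_{L^\infty_yL^2_z}\le C\|n\|_{L^{5/3}},\qquad C=C(\omega).
\end{equation}
Lemma \ref{spec} now bounds all the $\chi_j$ uniformly, so $\|\rho\|_{L^{5/3}(\Omega)}\le C_R$. Even reflection in $z$ and elliptic regularity give $\|U\|_{W^{2,5/3}}\le C_R$.

The space $W^{2,5/3}(\Omega)$ embeds compactly in $C(\overline\Omega)\cap H^1(\Omega)$. The 2D Sobolev inequality, applied to $y\mapsto\|\nabla U(y,\cdot)\|_{L^{5/3}}$, bounds $\nabla U$ in $L^{10}_yL^{5/3}_z$. Interpolation then gives compactness in $L^5_yL^1_z$.

(3) We have $n_j^m\rightharpoonup n_j$ in $L^{5/3}$ and $\sum_{j>k}\|n_j^m\|_{L^1}\le R/k^2$. The eigenfunctions converge uniformly. So we can pass to the limit in \eqref{SP}.

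(4) With $q=U+V$, the chain rule gives $F_j[U]=\int_0^1\nabla_yq\,\chi_j[q]^2dz$. The first two bounds follow from Lemma \ref{spec}. That lemma also gives $|\nabla_yF_j|\le C_R(\|\nabla_y^2q\|_{L^1_z}+\|\nabla_yq\|_{L^1_z}^2)$, which proves the last bound.
\end{proof}

\begin{remark}\label{finite}
Let an admissible pair of finite energy solve \eqref{SP}. At each $y$, relabel the subbands so that $\|\partial_z\chi_j\|_{L^2}$ is non-decreasing. Then $\|\partial_z\chi_j\|_{L^2}^2\ge\pi^2j^2/3$ by \cite[Lemma 3.5]{HJ}, so $n\in L^{5/3}$ by Lemma \ref{interp}. The proof of (2) shows that $U$ is bounded. Hence $\|\partial_z\chi_j\|_{L^2}^2\ge\pi^2j^2-C$ in the original labelling, and $\f\in\cX$.
\end{remark}

\begin{lemma}[Uniqueness near ordered states]\label{uniq}
For each $R$ there is $\kappa>0$ with the following property. If $\f,\g\in\cX$ satisfy $\|\f\|_X\le R$, $g_1\ge g_2\ge\cdots$ and $\|\f-\g\|_X\le\kappa$, then $\Sigma(\f)$ is a single point.
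\end{lemma}

\begin{proof}
Let $U,\tilde U\in\Sigma(\f)$, and set $\phi=U-\tilde U$ and
$$a_j(y)=\int_0^1\big(\chi_j[U+V]^2-\chi_j[\tilde U+V]^2\big)\phi\,dz.$$
Then $\|\nabla\phi\|_{L^2}^2=\sum_j\int n_ja_j$, and $|a_j|\le C_R\|\phi\|_{L^2_z}^2$ by Lemma \ref{spec}. The concavity of $\lambda_1+\dots+\lambda_k$ gives $a_1+\dots+a_k\le0$ for all $k$. Summation by parts therefore yields $\sum_ja_j\int g_j\,dv\le0$. Subtracting this and using Lemma \ref{interp}, we get
$$\|\nabla\phi\|_{L^2}^2\le C_R\kappa^{3/5}\|\phi\|_{L^5_yL^2_z}^2\le C_R'\kappa^{3/5}\|\nabla\phi\|_{L^2}^2.$$
Hence $\phi=0$ if $\kappa$ is small.
\end{proof}

\section{The minimizer and the relative free energy: Proof of Theorem \ref{T1}}\label{S3}

The function $\psi$ is convex, and $\psi(e)=\int_e^\infty\Psi$ with $\Psi$ non-increasing. Assumption \ref{ass} gives $\sum_j\int\psi(cw_j-C)\,dv<\infty$ for all $c,C>0$. Put
$$B(a,e)=ea+T\beta(a)+\psi(e)\ge0.$$
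This function is convex in $a$. It vanishes only at $a=\Psi(e)$, unless $T=e=0$. From $B(a,e/2)\ge0$ and $\psi\ge0$ we get
\begin{equation}\label{Blow}
B(a,e)\ge\tfrac12ea-\psi(e/2).
\end{equation}
Since $-\frac14w_ja-\psi(w_j/4)\le T\beta(a)\le T\beta(1)a$, the term $T\cC$ is finite on $\cX$. We set
$$\cL(\f,U)=K(\f)+\Phi(\f,U)+T\cC(\f).$$

\subsection{Construction of the steady state}
We minimize $\mathcal G=\max_U\cL(\cdot,U)$ over $\{\f\in\cX:\cM(\f)=M\}$. We have $\mathcal G(\f)\ge\cL(\f,0)\ge\frac14\|\f\|_X-C$. For bounded $U$, the function $\cL(\f,U)$ differs by a constant from $\SI B(f_j,\frac{|v|^2}2+\lambda_j[U+V])$, so it is weak-$*$ lower semicontinuous in $\f$. The maximizers $U$ are bounded, so $\mathcal G$ is a supremum of such functions. The $X$-bound prevents loss of mass. Hence a minimizer $\f^*$ exists.

Rearrange $(f_j^*(y,v))_j$ in non-increasing order at each $(y,v)$. This preserves $K$, $\cM$ and $T\cC$. It does not increase $\|\cdot\|_X$ or any $\Phi(\cdot,U)$, because $\lambda_j$ increases with $j$. So we may assume that $\f^*$ is ordered. Then $\Sigma(\f^*)=\{U^*\}$ by Lemma \ref{uniq}.

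The mass of $g_j:=\Psi(e_j)$ is $2\pi\sum_j\int\psi(\lambda_j^*-\mu)\,dy$. It varies continuously from $0$ to $\infty$ with $\mu$, and we choose $\mu$ so that it equals $M$. Since $B(g_j,e_j)=0$, \eqref{Blow} gives $\g\in\cX$.

Let $\f^s=(1-s)\f^*+s\g$, and let $U^s$ maximize $\Phi(\f^s,\cdot)$. By convexity,
$$\mathcal G(\f^*)\le\cL(\f^s,U^s)\le(1-s)\mathcal G(\f^*)+s\cL(\g,U^s).$$
Thus $\cL(\f^*,U^*)\le\cL(\g,U^s)$. By Lemma \ref{pot}, $U^s\to U^*$ as $s\to0$. Hence
$$0\ge\cL(\f^*,U^*)-\cL(\g,U^*)=\SI B(f_j^*,e_j),$$
and so $\f^*=\g$. Set $\bchi^*=\bchi[U^*+V]$. If $T\beta\ge0$, then $\Psi(e)=0$ for $e>0$. The bound on the number of subbands then follows from $\lambda_j^*\ge\pi^2j^2/2$.

For later use, note that $c_*=-\frac12\|\nabla U^*\|_{L^2}^2-\SI\psi(e_j)$. Therefore, on $\cX$,
\begin{equation}\label{D}
D(\f):=\SI B(f_j,e_j)=\cL(\f,U^*)-\mu\cM(\f)-c_*.
\end{equation}

\subsection{Minimality and uniqueness}
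Let $\Gamma(h)=\int\psi(\frac{|v|^2}2+h-\mu)\,dv$. Then $\Gamma\ge0$ and $\Gamma''(h)=2\pi\Psi(h-\mu)$. So $\Gamma$ is convex, and it is strictly convex where it is positive.

\begin{lemma}[Decomposition of the relative free energy]\label{ident}
Let $(\f,\bchi)$ be admissible with finite energy and density $\rho$. Put $h_j(y)=\int_0^1\big(\frac12|\partial_z\chi_j|^2+(U^*+V)|\chi_j|^2\big)dz$. Then
\begin{align*}
\cR(\f,\bchi)={}&\frac12\|\nabla(U_\rho-U^*)\|_{L^2}^2+\SI B\Big(f_j,\frac{|v|^2}2+h_j-\mu\Big)\\
&+\int_\omega\Big(\sum_k\Gamma(\lambda_k^*)-\sum_j\Gamma(h_j)\Big)dy,
\end{align*}
and all three terms are non-negative.
\end{lemma}

\begin{proof}
Let $p_{jk}(y)=|\langle\chi_j,\chi_k^*\rangle|^2$. Then $\sum_kp_{jk}=1$, $\sum_jp_{jk}\le1$ and $h_j=\sum_kp_{jk}\lambda_k^*$. Jensen's inequality gives
\begin{equation}\label{jensen}
\sum_j\Gamma(h_j)\le\sum_{j,k}p_{jk}\Gamma(\lambda_k^*)\le\sum_k\Gamma(\lambda_k^*)\le C.
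\end{equation}
In particular, $T\beta(f_j)$ is summable, by $B\ge0$. By the definition of $h_j$,
$$\cF-\mu\cM=\SI\Big[\Big(\frac{|v|^2}2+h_j-\mu\Big)f_j+T\beta(f_j)\Big]-\int_\Omega\rho U^*+\frac12\|\nabla U_\rho\|_{L^2}^2.$$
Now use $\int\rho U^*=\int\nabla U_\rho\cdot\nabla U^*$ and subtract $c_*$.
\end{proof}

Thus $(\f^*,\bchi^*)$ is a minimizer. For any other minimizer, all three terms vanish. So $f_j=\Psi(\frac{|v|^2}2+h_j-\mu)$, and the first two inequalities in \eqref{jensen} are equalities for a.e.\ $y$.

If $\Gamma(h_j)>0$, strict convexity forces $\chi_j$ to be a multiple of one $\chi_k^*$, and then $f_j=f_k^*$. If $\Gamma(h_j)=0$, then $f_j=0$, and $p_{jk}=0$ whenever $\Gamma(\lambda_k^*)>0$. Each $k$ with $\Gamma(\lambda_k^*)>0$ has $\sum_jp_{jk}=1$, so it is matched with exactly one $j$. The other $k$ have $f_k^*=0$. This proves Theorem \ref{T1}.

\subsection{Coercivity in the kinetic variable}

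\begin{lemma}[Coercivity of $D$]\label{coer}
On $\cX$ we have $\|\f\|_X\le C(1+D(\f))$, and $D(\f)\to0$ implies $\|\f-\f^*\|_X\to0$. In the cases of Theorem \ref{T2}(4), $\|\f-\f^*\|_X\le C\sqrt{D(\f)}$ whenever $D(\f)\le1$.
\end{lemma}

\begin{proof}
We have $e_j\ge w_j/2-\mu$. So for $L\ge1$, \eqref{Blow} gives
\begin{equation}\label{tail}
\SI_{e_j>L}w_jf_j\le CD(\f)+C\SI_{e_j>L}\psi(e_j/2).
\end{equation}
The same bound holds for $\f^*$, and the last term tends to $0$ as $L\to\infty$. The set $\{(j,y,v):e_j\le L\}$ has finite measure, and $w_j$ is bounded on it. If $D(\f)\to0$, then along a subsequence $B(f_j,e_j)\to0$ a.e., and hence $f_j\to f_j^*$ a.e. This proves the first two claims.

For the rate, take $L=1$. The last term of \eqref{tail} then vanishes, and $f_j^*=0$ where $e_j>1$. If $T>0$, uniform convexity gives $B(a,e)\ge c(a-\Psi(e))^2$, and we apply Cauchy-Schwarz on $\{e_j\le1\}$. If $T=0$, then $B(a,e)=|e||a-\Psi(e)|$, and the set $\{|e_j|<s\}$ has measure at most $Cs$ for $s\le1$. So $\SI_{e_j\le1}|f_j-f_j^*|\le Cs+D/s$, and we take $s=\sqrt D$.
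\end{proof}

\section{Relaxed solutions: Proof of Theorem \ref{T4}}\label{S4}

We use two results of Mischler on the linear equation \eqref{weak}; see \cite{M1} and \cite[Theorem 4.2]{M2}.

\begin{lemma}[Linear Vlasov equation]\label{linear}\
\begin{enumerate}[$(1)$]
\item Let $E\in C^\infty(\overline\omega)$, and let $f_0\in L^1(Q)$ with $0\le f_0\le1$. Then \eqref{weak} has a solution with initial value $f_0$ that is bounded in $L^1$ and satisfies $0\le f\le1$.
\item Let $E\in L^\infty_{loc}(I;W^{1,5/3}(\omega))$, and let $f$ be a bounded solution of \eqref{weak}. Then $f\in C(I;L^1_{loc})$, and $\gamma(f)$ also solves \eqref{weak} for every $\gamma\in C^1(\R)$.
\end{enumerate}
\end{lemma}

For (2), the cited theorem provides a boundary trace that commutes with $\gamma$. Condition \eqref{weak} says that this trace is specular.

\subsection{Conservation laws}

\begin{lemma}[Balance laws]\label{balance}
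Let $\f:I\to\cX$ be locally bounded and weak-$*$ continuous. Suppose that it satisfies \eqref{weak} with $\sup_j|E_j|\in L^\infty_{loc}(I;L^5)$. Then each $\|f_j(t)\|_{L^1}$ is constant. Moreover, $K(\f(t))$ and $\Phi(\f(t),U)$, for $U\in\cK_R$, are locally Lipschitz in $t$, with
$$\frac d{dt}K=\sum_j\int J_j\cdot E_j,\qquad\frac d{dt}\Phi(\f(t),U)=P(t,U):=\sum_j\int J_j\cdot F_j[U].$$
If each $E_j\in L^\infty_{loc}(I;W^{1,5/3})$, then \eqref{maj} holds with equality. This applies to all weak and relaxed solutions when $V\in C^{1,1}(\overline\Omega)$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth cutoff equal to $1$ near $0$, and let $\phi\in C^1(\overline\omega)$. The functions $\phi(y)\vartheta(|v|/L)$ and $|v|^2\vartheta(|v|/L)$ satisfy the reflection condition. By Lemma \ref{interp}, $\sum_j|E_j|\int(1+|v|)f_j\,dv$ is locally bounded in $L^1(\omega)$. So we may let $L\to\infty$.

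This gives the formula for $K$, and $\frac d{dt}\int n_j\phi=\int J_j\cdot\nabla\phi$. The latter extends by density to $\phi\in W^{1,5}(\omega)$. Take $\phi=1$ and $\phi=\lambda_j[U+V]$.

For the last claims, apply the case $\phi=1$ to $\gamma(f_j)$, where $\gamma(0)=0$ and $\gamma$ approximates $(\cdot-s)_+$. Then use Lemma \ref{pot}(4).
\end{proof}

Now let $\f$ be a relaxed solution, with $\|\f\|_X\le R$ on a compact interval. There $W(\f(t))=\max_{U\in\cK_R}\Phi(\f(t),U)$ is Lipschitz in $t$. By Lemma \ref{pot}(4), $P(t,U)$ is continuous in $U\in\cK_R$, uniformly in $t$. Using a countable dense subset of $\cK_R$, we see that almost every $t$ is a Lebesgue point of $P(\cdot,U)$ for all $U$ at once.

Take such a $t$ at which $W(\f(\cdot))$ is also differentiable, and let $U$ be any maximizer at time $t$. The function $s\mapsto W(\f(s))-\Phi(\f(s),U)$ is non-negative and vanishes at $s=t$. Hence $\frac d{dt}W=P(t,U)$. Integrating against $\nu_t$ gives $\frac d{dt}W=-\frac d{dt}K$. So $K+W$ is conserved.

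\subsection{Existence}
Let $R=\|\f_0\|_X+1$, and let $\eta_m$ be a sequence of mollifiers on $\R^2$. Divide an interval $[0,\tau]$ into $m$ equal steps. On the step starting at $t_k$, let $U^m(t)$ be a fixed maximizer of $\Phi(\f^m(t_k),\cdot)$. On that step, solve the linear equations with the forces
$$E_j^m=-\eta_m*(\mathbf 1_\omega F_j[U^m(t)]).$$

For fixed $m$, these forces are smooth and bounded uniformly in $j$. The subband masses are conserved. Testing with $|v|^2/(1+|v|^2/L)$ and using Gronwall's inequality shows that $\f^m$ is locally bounded in $X$. By Lemmas \ref{pot} and \ref{balance}, $|\frac d{dt}\|\f^m\|_X|\le C_R$ as long as $\|\f^m\|_X\le R$, with $C_R$ independent of $m$. Taking $\tau=1/(2C_R)$, we get $\|\f^m(t)\|_X\le R$ and $U^m(t)\in\cK_R$ on $[0,\tau]$. Each $\f^m$ satisfies \eqref{maj}.

For $\varphi\in C_c^\infty(Q)$, the functions $t\mapsto\iint f_j^m\varphi$ are uniformly Lipschitz. So, along a subsequence, $f_j^m(t)\to f_j(t)$ weakly-$*$, uniformly in $t$. The limit satisfies $\|\f(t)\|_X\le R$ and \eqref{maj}, by lower semicontinuity. Since $\cK_R$ is compact, we may also assume that
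$$dt\otimes\delta_{U^m(t)}\rightharpoonup dt\otimes\nu_t\quad\text{as measures on }[0,\tau]\times\cK_R.$$

Let $\varphi$ be a test function in \eqref{weak}. The set of functions $F_j[U]\cdot\nabla_v\varphi(t)$, for $(t,U)\in[0,\tau]\times\cK_R$, is compact in $L^1(Q)$. Hence
$$\iint f_j^m(t)\,\big(\eta_m*(\mathbf 1_\omega F_j[U])\big)\cdot\nabla_v\varphi(t)\longrightarrow\iint f_j(t)\,F_j[U]\cdot\nabla_v\varphi(t)$$
uniformly in $(t,U)$, and the limit is continuous. It follows that $\f$ satisfies \eqref{weak} with $E_j=-\int F_j[U]\,d\nu_t$.

In the same way, $\Phi(\f^m(t),U)\to\Phi(\f(t),U)$ uniformly. Here the large velocities are controlled by the $X$-bound, and the large $j$ by the conserved tails $\sum_{j>k}j^2\|f_{0,j}\|_{L^1}$. These functions are also uniformly Lipschitz in $t$. So the continuous non-negative function $W(\f(t))-\Phi(\f(t),U)$, evaluated at $U=U^m(t)$, tends to $0$ uniformly. Its integral against $dt\otimes\nu_t$ therefore vanishes, and $\nu_t$ is concentrated on maximizers for a.e.\ $t$.

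Thus $\f$ is a relaxed solution on $[0,\tau]$. We have $\|\f\|_X\le2(K+\Phi(\f,0))\le2(K+W)$, and the right side is conserved. So the construction can be repeated with a fixed $\tau$. The symmetry $(t,v)\mapsto(-t,-v)$ handles negative times. This proves Theorem \ref{T4}.

\section{Existence and stability near the minimizer: Proof of Theorem \ref{T2}}\label{S5}

By Lemmas \ref{uniq} and \ref{coer}, there is $\delta_1\in(0,1)$ such that
\begin{equation}\label{single}
D(\f)\le\delta_1\quad\Longrightarrow\quad\Sigma(\f)\text{ consists only of the maximizer of }\Phi(\f,\cdot).
\end{equation}

\subsection{The initial datum}
Let $U_0$ be the potential of $(\f_0,\bchi_0)$, and suppose that $\cR_0\le1$. Lemma \ref{ident} gives $\|\nabla(U_0-U^*)\|_{L^2}\le\sqrt{2\cR_0}$. By \eqref{D}, \eqref{lip} and Lemmas \ref{interp} and \ref{coer},
$$D(\f_0)-\cR_0=\Phi(\f_0,U^*)-\Phi(\f_0,U_0)\le C(1+D(\f_0))^{3/5}\sqrt{\cR_0}.$$
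Hence $D(\f_0)\le C\sqrt{\cR_0}$. Choose $\delta_0<\delta_1$ so small that $D(\f_0)<\delta_1$. Then $U_0$ is the maximizer, so
\begin{equation}\label{R0}
\cR_0=K(\f_0)+W(\f_0)+c_0,\qquad c_0:=T\cC(\f_0)-\mu\cM(\f_0)-c_*.
\end{equation}

\subsection{A continuous Lyapunov function}
Let $\f$ be a weak or relaxed solution starting from $\f_0$. We have the representation
$$\beta(a)=\beta(1)a-\int_{(0,1)}\big[(1-s)a-(a-s)_+\big]\,d\beta'(s),$$
in which the integrand is non-negative. So \eqref{maj} and mass conservation give $T\cC(\f(t))\le T\cC(\f_0)$, with equality if $V\in C^{1,1}(\overline\Omega)$. Define
$$\tilde D(t)=K(\f(t))+\Phi(\f(t),U^*)+c_0.$$
This function is continuous by Lemma \ref{balance}. By \eqref{D}, it satisfies $\tilde D(0)=D(\f_0)$ and $\tilde D(t)\ge D(\f(t))$. If $\f$ is a relaxed solution on $[0,t]$, then Theorem \ref{T4} and \eqref{R0} give
\begin{equation}\label{key}
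D(\f(t))\le\tilde D(t)\le K(\f(t))+W(\f(t))+c_0=\cR_0<\delta_1.
\end{equation}

\subsection{Conclusion}
Take the global relaxed solution from Theorem \ref{T4}. By \eqref{key} and \eqref{single}, $\Sigma(\f(t))$ is a single point $U(t)$ for every $t$, and $\nu_t=\delta_{U(t)}$ for a.e.\ $t$. The map $U$ is continuous by Lemma \ref{pot}(2) and (3), and $U(0)=U_0$. This proves (1).

Now take any weak solution. On each interval $[0,t]$ where $\tilde D\le\delta_1$, it is a relaxed solution by \eqref{single}. So \eqref{key} improves the bound to $\tilde D\le\cR_0<\delta_1$ there. By continuity, \eqref{key} holds on the whole interval of existence; negative times are treated in the same way. In particular, $\cE=K+W$ is conserved, and (2) follows.

By (2), $\cR(\f(t),\bchi(t))\le\cR_0$. Lemma \ref{ident} then gives the first estimate in (3). All the $U(t)$ lie in one set $\cK_R$, on which convergence in $H^1$ implies uniform convergence. So Lemma \ref{spec} gives the estimate on $\chi_j(t)-\chi_j^*$. The estimates on $\f(t)-\f^*$ in (3) and (4) follow from \eqref{key} and Lemma \ref{coer}. This proves Theorem \ref{T2}.

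\section{Breakdown in a double well: Proof of Theorem \ref{T3}}\label{S6}

\subsection{Reduction to two levels}
Let $I_+=(0,\frac13)$ and $I_-=(\frac23,1)$, and put
$$p_\pm=6\sin^2(3\pi z)\mathbf 1_{I_\pm},\qquad p_e=\tfrac12(p_++p_-),\qquad p_o=\tfrac12(p_+-p_-).$$
Fix a smooth $V_0\ge0$ that is positive exactly on $(\frac13,\frac23)$. Fix a smooth $\zeta$ with $|\zeta|\le1$ and $\zeta=\pm1$ on $I_\pm$.

Let $A_h=-\frac12\partial_z^2+hV_0$. By min-max and Rellich's theorem, as $h\to\infty$ its first two eigenvalues tend to $9\pi^2/2$ and its third tends to $18\pi^2$. The spectral projection $\Pi$ for the first two converges in norm to the projection onto the span of $\sqrt{p_\pm}$.

For small $\epsilon>0$, choose $h\ge1/\epsilon$ so that the first two eigenvalues differ by at most $\epsilon^2$. Let $\ell$ be the second one. With $b>0$ to be fixed later, set
$$V=hV_0+\epsilon b(1+\zeta),\qquad\lambda^\epsilon=\ell+\epsilon b.$$
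Using $\sqrt{p_\pm}$ as trial functions bounds $\lambda_2[V+\epsilon u]$, and hence the $H^1$ norm of its eigenfunction. Therefore, with an absolute constant,
\begin{equation}\label{chib}
\|\chi_2[V+\epsilon u]\|_{L^\infty}\le C\quad\text{if }\epsilon b+\epsilon\|u\|_{L^1(0,1)}\le1.
\end{equation}

\begin{lemma}[Two-level asymptotics]\label{two}
Put $\chi=\chi_2[V+\epsilon u]$, $d=b+\int up_o$ and $\sigma=\int\zeta\chi^2\in[-1,1]$. As $\epsilon\to0$, uniformly for $u$ in bounded subsets of $L^\infty(0,1)$,
\begin{gather*}
\lambda_2[V+\epsilon u]=\lambda^\epsilon+\epsilon\Big(\int up_e+|d|\Big)+o(\epsilon),\\
\|\chi^2-p_e-\sigma p_o\|_{L^2}=o(1),\qquad\sigma d=|d|+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
Let $q=u+b\zeta$. The first two eigenvalues of $A_h+\epsilon q$ have the form $\ell+\epsilon\xi_i$ with $\xi_i=O(1)$. Let $\chi_1$ and $\chi_2=\chi$ be the eigenfunctions. Applying $1-\Pi$ to the eigenvalue equation gives $\|(1-\Pi)\chi_i\|_{L^2}=O(\epsilon)$. Applying $\Pi$ then gives $\Pi q\Pi\chi_i=\xi_i\Pi\chi_i+O(\epsilon)$.

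Up to $o(1)$, the operator $\Pi q\Pi$ is diagonal in the basis $\sqrt{p_\pm}$, with entries $\int qp_\pm=\int up_e\pm d$. The vectors $\Pi\chi_i$ are almost orthonormal. Hence $\xi_2=\int up_e+|d|+o(1)$, and also $\int q\chi^2=\xi_2+o(1)$.

Moreover, $\chi$ is $o(1)$-close in $L^2$ to a unit combination of $\sqrt{p_\pm}$. Together with \eqref{chib}, this gives the formula for $\chi^2$. It follows that $\int q\chi^2=\int up_e+\sigma d+o(1)$, which gives the last claim.
\end{proof}

\subsection{A gap in the critical values}
Write $p_o=\sum_{k\text{ odd}}c_k\sqrt2\cos(\pi kz)$, and note that $c_1>0$. For $s\in L^2(\omega)$ define
$$Gs=\int_0^1U_{sp_o}\,p_o\,dz=\sum_{k\text{ odd}}c_k^2(-\Delta_y+\pi^2k^2)^{-1}s.$$
This operator is symmetric and has a positive kernel, and $\|Gs\|_{L^\infty}\le C\|s\|_{L^{3/2}}$.

Suppose that only the second subband is occupied, with $n_2=\epsilon r$ and $\int r=1$. With $U=\epsilon u$, equation \eqref{SP} becomes
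\begin{equation}\label{SPe}
u=U_{r\chi_2[V+\epsilon u]^2}.
\end{equation}
Define
\begin{align*}
\phi(r)&=\frac12\|\nabla U_{rp_e}\|_{L^2}^2+b+\frac12\int rGr,\\
\Theta(r,u)&=\phi(r)-\frac1\epsilon\int r\big(\lambda_2[V+\epsilon u]-\lambda^\epsilon\big)+\frac12\|\nabla u\|_{L^2}^2.
\end{align*}
The function $\phi$ is weakly continuous on bounded subsets of $L^2(\omega)$. By Lemma \ref{pot}(1),
\begin{equation}\label{ET}
\cE=K+\epsilon\lambda^\epsilon+\epsilon^2\big(\phi(r)-\Theta(r,u)\big).
\end{equation}

\begin{lemma}[Gap]\label{gap}
Given $b,A>0$, there is $\eta\in(0,b)$ with the following property. Let $\epsilon_m\to0$. Let $r_m\ge0$ satisfy $\int r_m=1$, $\|r_m\|_{L^2}\le A$ and $r_m\rightharpoonup r$, and let $u_m$ solve \eqref{SPe}. Then $u_m$ is bounded in $H^2(\Omega)$, and every limit point of $\Theta(r_m,u_m)$ lies in $\{0\}\cup[\eta,\infty)$. If $\|Gr\|_{L^\infty}<b$, the only limit point is $0$.
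\end{lemma}

\begin{proof}
The constant in \eqref{apriori} does not depend on $V$. So \eqref{chib} applies, and $u_m$ is bounded in $H^2$. Let $\sigma_m(y)$ be given by Lemma \ref{two}. Along a subsequence, $u_m\to u$ in $C(\overline\Omega)\cap H^1$, and $\sigma_mr_m\rightharpoonup\sigma r$ with $|\sigma|\le1$. Lemma \ref{two} gives
$$u=U_{rp_e}+U_{\sigma rp_o},\qquad d=b+G(\sigma r),\qquad\sigma d=|d|\ \text{ a.e.\ on }\{r>0\}.$$
The two parts of $u$ are even and odd about $z=\frac12$. A direct computation then gives
\begin{equation}\label{lim}
\lim\Theta(r_m,u_m)=b\int(1-\sigma)r+\frac12\int\big(rGr-\sigma r\,G(\sigma r)\big)\ge b\int(1-\sigma)r.
\end{equation}
If $\sigma r=r$, this limit is $0$. That is the case when $\|Gr\|_{L^\infty}<b$, because then $d>0$.

Otherwise, $d\le0$ at some point. At that point $G((1-\sigma)r)=Gr+b-d\ge b$. Hence
$$b\le C\|(1-\sigma)r\|_{L^{3/2}}\le C(2A)^{2/3}\Big(\int(1-\sigma)r\Big)^{1/3}.$$
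So the limit in \eqref{lim} is bounded below by a positive constant depending only on $b$, $A$ and $\omega$.
\end{proof}

\subsection{The initial datum}
Fix a ball with $\overline{B(y_0,2\varrho)}\subset\omega$, and a function $0\le\theta\in C_c^\infty(B(0,\varrho))$ with $\int\theta=1$. For $\alpha\in(0,1)$ let
$$r_0(y)=\alpha^{-2}\theta\big((y-y_0)/\alpha\big),\qquad g_0(y,v)=r_0(y)\theta(v).$$
The freely transported density $\bar r(t)=\int g_0(y-tv,v)\,dv$ is at most $t^{-2}\|\theta\|_{L^\infty}$. So we can fix $b$, independently of $\alpha$, such that $\|G\bar r(t)\|_{L^\infty}<b$ for $t\in[\frac12,1]$. The kernel of $G$ tends to $+\infty$ at $(y_0,y_0)$. So we can then fix $\alpha$ such that $Gr_0\ge b+2$ on $\operatorname{supp}r_0$.

For small $\epsilon$, let $f_{0,2}=\epsilon g_0$, and let $f_{0,j}=0$ for $j\ne2$. Consider the closed ball of radius $1$ about $U_{r_0p_-}$ in $C(\overline\Omega)$. For $u$ in this ball we have $d\le b-Gr_0+1\le-1$ on $\operatorname{supp}r_0$. By Lemma \ref{two}, the right side of \eqref{SPe} then equals $U_{r_0p_-}+o(1)$ in $H^2$. It therefore defines a compact continuous map of the ball into itself.

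Schauder's theorem gives a solution $u_0$ of \eqref{SPe}. We take the corresponding compatible pair as the initial datum. By \eqref{lim} with $\sigma=-1$, we have $\Theta(r_0,u_0)=2b+o(1)$. By \eqref{ET}, $\cE(0)\le C\epsilon$.

\subsection{Proof of Theorem \ref{T3}}
Consider any weak solution from this datum on $[0,t_1]\subset[0,1]$ with $\cE(t)\le\cE(0)$. Only the second subband is occupied. By \eqref{maj}, the function $g=f_2/\epsilon$ is at most $\|g_0\|_{L^\infty}$. Since $K\le\cE$, we have $\iint|v|^2g\le C$. Hence $r=\int g\,dv$ satisfies $\|r(t)\|_{L^2}\le A$, with $A$ independent of $\epsilon$.

Let $\eta$ be given by Lemma \ref{gap}, and write $\Theta(t)=\Theta(r(t),U(t)/\epsilon)$. We claim that, for small $\epsilon$, every such solution has the following properties.
\begin{enumerate}[$(a)$]
\item $\Theta(0)>2\eta/3$, and $\Theta(t)\notin[\eta/3,2\eta/3]$ for all $t$.
\item $\Theta(t)<\eta/3$ if $t\ge\frac12$.
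\item $\epsilon^{-2}\cE(t)+\Theta(t)$ is continuous.
\end{enumerate}
Property $(a)$ follows from the choice of $u_0$ and Lemma \ref{gap}. Property $(c)$ follows from \eqref{ET} and Lemma \ref{balance}.

For $(b)$, take solutions with $\epsilon_m\to0$, and times $t_m\to t\in[\frac12,1]$. Since $V$ does not depend on $y$, Lemma \ref{gap} and \eqref{chib} show that the force is $O(\epsilon_m)$ in $L^2(\omega)$. Test \eqref{weak} with $\varphi(y-tv,v)$, where $\varphi\in C_c^\infty(B(y_0,\varrho)\times B(0,\varrho))$. This shows that any weak-$*$ limit of $g_m(t_m)$ equals $g_0(y-tv,v)$ on a set where the latter already has mass one. The limit is non-negative and has mass at most one, so the two agree everywhere. Thus $r_m(t_m)\rightharpoonup\bar r(t)$, and Lemma \ref{gap} gives $\Theta\to0$. This proves $(b)$. We now fix such an $\epsilon$.

Suppose that there is a solution on $[0,1]$ with non-increasing energy. By $(c)$, $\Theta$ is the sum of a continuous function and a non-decreasing one. Such a function cannot jump down. So it cannot pass from above $2\eta/3$ to below $\eta/3$ without taking the values in between. This contradicts $(a)$ and $(b)$, and proves (1).

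For (2), consider the solutions from this datum on closed intervals $[0,t_1]$, $t_1\ge0$, along which $\cE\le\cE(0)$ and $\Theta>2\eta/3$. Order them by extension. By $(b)$, we always have $t_1<\frac12$.

Every chain has an upper bound. Indeed, suppose that the supremum $t_\infty$ of its endpoints is not attained. The uniform bounds on $\f$ and on the force give a weak-$*$ limit $\f(t_\infty)$. By Lemma \ref{pot}, a subsequence of $U(t)$ converges to some $U(t_\infty)\in\Sigma(\f(t_\infty))$. By Lemma \ref{balance}, $\cE$ and $\Theta$ pass to the limit along this subsequence. Then $(a)$ gives $\Theta(t_\infty)>2\eta/3$.

By Zorn's lemma there is a maximal element, defined on some $[0,t_1]$. Suppose that its final value launched a solution with $\cE(t)\le\cE(t_1)$ on some interval. By $(c)$, we would have $\liminf_{t\downarrow t_1}\Theta(t)\ge\Theta(t_1)>2\eta/3$. This contradicts maximality, and proves (2).

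Finally, $V$ is smooth, so $T\cC$ is conserved by all weak solutions. The same conclusions therefore hold for $\cF$. \qed

\begin{thebibliography}{9}
\bibitem{BM} N. Ben Abdallah and F. M\'ehats, \emph{On a Vlasov-Schr\"odinger-Poisson model}, Comm. Partial Differential Equations 29 (2004), 173--206.
\bibitem{BMQ} N. Ben Abdallah, F. M\'ehats and G. Quinio, \emph{Global existence of classical solutions for a Vlasov-Schr\"odinger-Poisson system}, Indiana Univ. Math. J. 55 (2006).
\bibitem{HJ} Y. Hong and S. Jin, \emph{On steady states for the Vlasov-Schr\"odinger-Poisson system}, arXiv:2210.08686.
\bibitem{MRW} P. A. Markowich, G. Rein and G. Wolansky, \emph{Existence and nonlinear stability of steady states of the Schr\"odinger-Poisson system}, arXiv:math-ph/0101020.
\bibitem{M1} S. Mischler, \emph{On the trace problem for solutions of the Vlasov equation}, Comm. Partial Differential Equations 25 (2000), 1415--1443.
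\bibitem{M2} S. Mischler, \emph{Kinetic equations with Maxwell boundary conditions}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 719--760; arXiv:0812.2389.
\bibitem{Nier} F. Nier, \emph{A variational formulation of Schr\"odinger-Poisson systems in dimension $d\le3$}, Comm. Partial Differential Equations 18 (1993), 1125--1147.
\bibitem{PT} J. P\"oschel and E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.
\end{thebibliography}

\end{document}
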